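\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\SA}{\operatorname{SA}}
\newcommand{\m}{\mathfrak m}
\newcommand{\full}{\operatorname{full}}
\newcommand{\lac}{\operatorname{lac}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Muckenhoupt weights for spherical maximal functions]{Muckenhoupt weights for linear and bilinear spherical maximal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the weights $w$ for which the full, or the lacunary, spherical maximal function on $\R^n$, $n\ge2$, is bounded on $L^p(w)$ for some finite $p$. The answer is a condition of $A_p$ type which compares a small ball with thin concentric annuli. It is necessary at the exponent $p$, and it is sufficient after an explicit shift of the exponent, which is optimal in the plane. For $n\ge3$ we also determine the admissible $A_1$ weights for every $p\geq2$, and we characterize the weights for the bilinear spherical maximal functions of product type.
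\end{abstract}
\maketitle

\section{Introduction}

Weighted inequalities have been a central theme in harmonic analysis since Muckenhoupt \cite{Mu} showed that the Hardy--Littlewood maximal operator $M$ is bounded on $L^p(w)$ exactly when $w\in A_p$. The multilinear counterpart of this theorem, with the classes $A_{\vec p}$, is due to Lerner et al.\ \cite{LOPTT}. In both cases the condition can be checked one ball at a time. In this paper we find a condition of the same kind for averages over spheres.

\subsection{Spherical maximal functions and their weights}

Let $n\ge2$ and let $\sigma_{x,r}$ be the normalized measure on the sphere with centre $x$ and radius $r$. Write $\sigma_r=\sigma_{0,r}$ and $\A_rf=f*\sigma_r$. For a set of radii $\E\subset(0,\infty)$ put
$$
M_\E f=\sup_{r\in\E}\A_r|f|,\qquad \mathcal M_\E(f_1,f_2)=\sup_{r\in\E}\A_r|f_1|\,\A_r|f_2|.
$$
The choices $\E=(0,\infty)$ and $\E=2^{\mathbb Z}$ give $M_{\full}$ and $M_{\lac}$. The first is bounded on $L^p$ if and only if $p>\frac n{n-1}$, by theorems of Stein \cite{St} and Bourgain \cite{Bo}. The second is bounded for all $p>1$ \cite{Ca,CW}. The bilinear operators $\mathcal M_\E$, called of product type, were introduced by Roncal, Shrivastava and Shuin \cite{RSS}.

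Power weights are well understood. Duoandikoetxea and Vega \cite{DV} found the exact range for $M_{\lac}$, and the range for $M_{\full}$ apart from the endpoint weight $|x|^{1-n}$. That weight was treated by J.~Lee \cite{Le} and, for $p<2$, in \cite{BCSS,FLLRS}. Other sets of radii are considered in \cite{DS,FRS}.

For general weights, sufficient conditions were given in \cite{DV,CGG}. Lacey \cite{La} obtained further ones from sparse bounds, and these were extended to $\mathcal M_\E$ in \cite{RSS}. The conditions coming from sparse bounds are stated in terms of Muckenhoupt and reverse H\"older classes, and they do not recover the full range of power weights. Fraccaroli, Roos and Seeger \cite[Section 1]{FRS} describe the characterization of the weights for $M_\E$ as wide open for every $\E$.

One difficulty is the lack of self-improvement: $|x|^{1-n}$ is admissible for $M_{\full}$, but no higher power of it is. An argument that reaches all admissible weights therefore cannot lose any power of the thickness of the annuli involved. Our main observation is that the $A_\infty$ property forces the annuli on which a weight is critical to form a family of dimension less than one, and that such families are essentially disjoint.

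We state the results in Section \ref{sec:main} and fix the notation in Section \ref{sec:not}. The weighted estimates are proved in Section \ref{sec:weighted} and compared with earlier work in Section \ref{sec:comp}. Section \ref{sec:geom} contains two unweighted estimates on which the proofs rely. Necessary conditions and sharpness are the subject of Section \ref{sec:nec}.

\section{Main results}\label{sec:main}

Throughout, $\E$ is a set that meets every interval $[t,2t]$, $t>0$. This covers the full and the lacunary operators. For $x\in\R^n$ and $r,\delta>0$ let
$$
S(x,r,\delta)=\big\{y:\big||y-x|-r\big|<\delta\big\}.
$$
For such a set $S$ and a weight $w$, put
$$
\m_q(w,S)=\Big(\frac1{|S|}\int_Sw^{1-q'}\Big)^{1-q}\quad(1<q<\infty),\qquad \m_1(w,S)=\operatorname*{ess\,inf}_Sw.
$$

\begin{definition}
Let $1\le q<\infty$. We say that $w$ belongs to the spherical Muckenhoupt class $\SA_q(\E)$ if there is a constant $C$ such that
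\begin{equation}\label{SA}
\frac{w(B(x,\delta))}{|S|}\le C\,\m_q(w,S),\qquad S=S(x,r,\delta),
\end{equation}
for all $x\in\R^n$, $r\in\E$ and $\delta>0$.

Let $\vec q=(q_1,q_2)\in[1,\infty)^2$, $\frac1q=\frac1{q_1}+\frac1{q_2}$, $\theta_i=q/q_i$ and $w=w_1^{\theta_1}w_2^{\theta_2}$. We say that $(w_1,w_2)\in\SA_{\vec q}(\E)$ if \eqref{SA} holds with $\prod_i\m_{q_i}(w_i,S)^{\theta_i}$ in place of $\m_q(w,S)$.
\end{definition}

When $\delta>r$ these are the usual $A_q$ and $A_{\vec q}$ conditions. When $\delta<r$, the weight is measured on a small ball and the dual weight on a distant annulus. Set
$$
p_2^*=4,\qquad p_n^*=\frac{2(n+1)}{n-1}\quad(n\ge3).
$$

\begin{theorem}\label{thm:main}
Let $n\ge2$, $1<p<\infty$ and $1\le q<\infty$.
\begin{itemize}
\item[(i)] If the averages $\A_r$, $r\in\E$, are uniformly bounded on $L^p(w)$, and in particular if $M_\E$ is bounded on $L^p(w)$, then $w\in\SA_p(\E)$.
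\item[(ii)] If $w\in\SA_q(\E)$, then $M_\E$ is bounded on $L^p(w)$ for $p>q+p_n^*-1$.
\item[(iii)] If $n\ge3$ and $w\in\SA_q(\E)$, then $M_\E$ is also bounded on $L^p(w)$ for $p>2q$, and for $p=2$ when $q=1$.
\end{itemize}
\end{theorem}

The shift $p_n^*-1$ equals $3$ in the plane and $\frac{n+3}{n-1}\le 3$ for $n\geq3$. The following characterization is immediate.

\begin{corollary}\label{cor:char}
For $n\ge2$ the following are equivalent:
\begin{itemize}
\item[(a)] $M_\E$ is bounded on $L^p(w)$ for some $1<p<\infty$;
\item[(b)] the averages $\A_r$, $r\in\E$, are uniformly bounded on $L^p(w)$ for some $1<p<\infty$;
\item[(c)] $w\in\SA_q(\E)$ for some $q<\infty$.
\end{itemize}
\end{corollary}

For $A_1$ weights no shift is needed, and the condition involves only balls.

\begin{theorem}\label{thm:A1}
Let $w\in A_1$. Assume $2\le p<\infty$ if $n\ge3$, and $4<p<\infty$ if $n=2$. Then $M_{\full}$ is bounded on $L^p(w)$ if and only if
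\begin{equation}\label{growth}
w(B(x,\delta))\le C\,\frac\delta r\,w(B(x,r))\qquad\text{for all }x\in\R^n,\ 0<\delta<r.
\end{equation}
\end{theorem}

Our next result is the bilinear version of Corollary \ref{cor:char}.

\begin{theorem}\label{thm:bil}
Let $n\ge3$ and $\vec q\in[1,\infty)^2$. For $\kappa>1$ consider the estimate
\begin{equation}\label{bil}
\|\mathcal M_\E(f_1,f_2)\|_{L^{\kappa q}(w)}\le C\|f_1\|_{L^{\kappa q_1}(w_1)}\|f_2\|_{L^{\kappa q_2}(w_2)}.
\end{equation}
\begin{itemize}
\item[(i)] If $(w_1,w_2)\in\SA_{\vec q}(\E)$, then \eqref{bil} holds for all $\kappa>2$. It also holds for $\kappa=2$ when $\vec q=(1,1)$.
\item[(ii)] If \eqref{bil} holds for some $\kappa$, then $(w_1,w_2)\in\SA_{\lambda\vec q}(\E)$ for all large $\lambda$.
\end{itemize}
\end{theorem}

A change of exponent cannot be avoided in these statements.

\begin{proposition}\label{prop:sharp}
Let $\E=(0,\infty)$.
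\begin{itemize}
\item[(i)] If $n\ge3$ and $1<p<2$, then $M_{\full}$ is unbounded on $L^p(w)$ for some $w\in\SA_1(\E)$.
\item[(ii)] If $n\ge2$ and $q>2n-1$, there is $w\in\SA_q(\E)$ such that $M_{\full}$ is unbounded on $L^p(w)$ for every $p<q+\frac{2n-1}{2n-3}$.
\end{itemize}
\end{proposition}

Thus the factor $2$ in Theorem \ref{thm:main}(iii) and the range $p\ge2$ in Theorem \ref{thm:A1} are optimal. The shift in Theorem \ref{thm:main}(ii) is optimal for $n=2$, and asymptotically optimal as $n\to\infty$.

\begin{remark}
Outside $A_1$ we do not characterize the weights for one prescribed $p$. Proposition \ref{prop:sharp} shows that \eqref{SA} alone cannot do so.

The number $p_n^*$ enters only as an exponent at which the sharp local smoothing estimate \eqref{LS} holds, and any other such exponent may be used. The exponent $3$ in dimension three, announced in \cite{OAI}, would lower the shift there to $2$. We do not use that result.
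\end{remark}

\section{Notations and definitions}\label{sec:not}

Implicit constants may depend on $n$, on the exponents, on $\eps$, and on the constant in the hypothesis on the weights. We write $\langle f\rangle_S$ for the average of $f$ over $S$. Weights are Borel functions with values in $(0,\infty)$. The weight $w$ is locally integrable, but $w_1$ and $w_2$ need not be.

\subsection{Weights}

We have $\SA_q(\E)\subset A_q$ and $\SA_{\vec q}(\E)\subset A_{\vec q}$. In the second case $w\in A_{2q}$ by \cite[Theorem 3.6]{LOPTT}. So in both cases $w\in A_\infty$, and there is $\eta\in(0,1)$ such that
\begin{equation}\label{Ainf}
w(U)\lesssim(|U|/|Q|)^\eta\,w(Q)\qquad\text{for all cubes $Q$ and all }U\subset Q.
\end{equation}
Chebyshev's inequality gives, for $q\ge1$ and $\tau>0$,
\begin{equation}\label{cheb}
|\{y\in S:w(y)<\tau^{q-1}\m_q(w,S)\}|\le\tau|S|.
\end{equation}

Given a weight $u$ and a probability measure $P$, the \emph{quantiles} of $u$ are the numbers $\lambda_k=\inf\{\lambda:P(u\le\lambda)\ge2^{-k-1}\}$, $k\ge0$. With $\lambda_{-1}=\infty$, the sets $E_k=\{\lambda_k\le u<\lambda_{k-1}\}$ cover $P$-almost every point, and
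\begin{equation}\label{quant}
P(u\le\lambda_k)\ge2^{-k-1},\qquad P(E_k)\le2^{-k}.
\end{equation}

\subsection{Convolution of two spheres}

Let $s\le r$. The measure $\sigma_r*\sigma_s$ is supported in $r-s\le|x|\le r+s$. There it has density
$$
c\,\frac{(1-u^2)^{(n-3)/2}}{rs|x|^{n-2}},\qquad\text{where }|x|^2=r^2+s^2+2rsu.
$$
The triangle with sides $r,s,|x|$ has area $\frac12rs\sqrt{1-u^2}\le\frac12s|x|$. Hence
\begin{equation}\label{ker}
\sigma_r*\sigma_s(x)\lesssim\frac{\chi_{[r-s,r+s]}(|x|)}{r^{n-2}s|x|}\qquad(n\ge3).
\end{equation}
The same formula gives
\begin{equation}\label{kerlow}
\sigma_r*\sigma_r(x)\gtrsim r^{-n}\quad\text{for }|x|\le r\qquad(n\ge2).
\end{equation}

\subsection{Dyadic cubes of spheres}

We identify a sphere with the point $(x,r)\in\R^n\times(0,\infty)$. A \emph{cube} $R$ in this half-space will be a set $Q_R\times(k\ell,(k+1)\ell]$, where $Q_R\subset\R^n$ is a dyadic cube of side $\ell=\ell(R)$ and $k\ge0$ is an integer. There are two kinds of cubes.
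\begin{itemize}
\item If $k=0$ we call $R$ a \emph{boundary} cube and put $v(R)=\ell^n$.
\item If $k\ge1$ we call $R$ an \emph{interior} cube. It lies in a unique \emph{slab} $\R^n\times(2^b,2^{b+1}]$ with $2^b\ge\ell$, and we put $v(R)=\ell\,2^{b(n-1)}$.
\end{itemize}

Fix a point $z_R=(x_R,r_R)\in R$, with $r_R\in\E$ whenever possible. Let $S_R=S(x_R,r_R,c_n\ell)$, where $c_n=\sqrt n+3$. Then $|S_R|\approx v(R)$, and $S_R$ contains the $\ell$-neighbourhood of every sphere of $R$.

By the usual linearisation, it is enough to bound
$$
Tf(x)=\A_{r(x)}f(x),
$$
or $Tf_1\,Tf_2$ in the bilinear case, where $r(\cdot)$ is measurable and takes finitely many values in $\E$. The bounds must not depend on $r(\cdot)$. We write
$$
X_R=\{x:(x,r(x))\in R\}\subset Q_R,\qquad t(R)=\frac{w(Q_R)}{v(R)}.
$$
If $X_R\ne\emptyset$, the linear and bilinear conditions give, respectively,
\begin{equation}\label{tR}
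t(R)\le C_1\m_q(w,S_R),\qquad t(R)\le C_1\prod_i\m_{q_i}(w_i,S_R)^{\theta_i}.
\end{equation}

\section{Proofs of the weighted estimates}\label{sec:weighted}

\subsection{Proof of Theorem \ref{thm:main}(ii)}

In this subsection and in Section \ref{sec:geom} we write $p_0=p_n^*$.

We use a compactly supported reproducing formula, as in \cite{ST}. Take a radial $\varphi\in C_c^\infty(B(0,\frac1{100}))$ with $\hat\varphi(\xi)=1+O(|\xi|^{n+1})$. With $\alpha=\hat\varphi(\xi)$ and $\beta=\hat\varphi(2\xi)$, define
$$
\hat\Phi=3\alpha^2-2\alpha^3,\qquad\hat\psi=\alpha-\beta,\qquad\hat{\tilde\psi}=3(\alpha+\beta)-2(\alpha^2+\alpha\beta+\beta^2).
$$
Both $\psi$ and $\tilde\psi$ are radial, have mean zero and are supported in $B(0,\frac12)$. If $\psi_j=2^{-jn}\psi(2^{-j}\cdot)$, and similarly for the other functions, then $\Phi_j-\Phi_{j+1}=\psi_j*\tilde\psi_j$. Therefore
\begin{equation}\label{repr}
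f=\Phi_{b+1}*f+\sum_{j\le b}\psi_j*\tilde\psi_j*f,\qquad\sum_j\|\tilde\psi_j*f\|_{p_0}^{p_0}\lesssim\|f\|_{p_0}^{p_0}.
\end{equation}
The inequality follows by interpolation between $L^2$ and $L^\infty$. For an interior cube $R$ of side $2^j$ let
$$
\Delta_Rg=\sup_{(x,r)\in R}|\A_r(\psi_j*g)(x)|.
$$

We need two unweighted results. The first is a form of local smoothing in which the loss depends only on the ratio of two side lengths.

\begin{lemma}\label{lem:LS}
Let $R'$ be an interior cube, $N\geq1$ a power of two, and $\eps>0$. Then
$$
\sum_{R\subset R',\ \ell(R)=\ell(R')/N}v(R)(\Delta_Rg)^{p_0}\lesssim N^\eps\|g\|_{p_0}^{p_0}.
$$
\end{lemma}

The second says that, for families of dimension less than one, the loss does not depend on the scales at all.

\begin{proposition}\label{prop:key}
Let $0<\zeta<1$, $A\ge1$ and $0<\mu\le1$. Let $\mathcal H$ be a finite family of interior cubes of a common side $\delta$ such that
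\begin{equation}\label{KT}
\#\{R\in\mathcal H:R\subset R'\}\le A\,(\ell(R')/\delta)^{1-\zeta}\quad\text{for every interior cube }R'.
\end{equation}
If $|g|\le1$ and $\Delta_Rg\ge\mu$ for all $R\in\mathcal H$, then for every $\eps>0$
$$
\sum_{R\in\mathcal H}v(R)\le C_{\eps,\zeta}(A/\mu)^\eps\mu^{-p_0}\|g\|_{p_0}^{p_0}.
$$
\end{proposition}

Both are proved in Section \ref{sec:geom}. We now deduce the theorem from them.

Since $T$ is bounded on $L^\infty$, Marcinkiewicz interpolation reduces the theorem to
\begin{equation}\label{restr}
\|T\chi_F\|_{L^p(w)}\lesssim w(F)^{1/p}\qquad\text{for all }p>q+p_0-1.
\end{equation}
By monotone convergence we may assume that $F$ is bounded, and that $w$ is bounded above and below on $F$. For $a\in\mathbb Z$ and an interior cube $R$ of side $2^j$ put
$$
F_a=F\cap\{2^a\le w<2^{a+1}\},\qquad g_{a,j}=c\,\tilde\psi_j*\chi_{F_a},
$$
$$
D_a(R)=\Delta_Rg_{a,j},\qquad\phi_a(R)=\frac{|F_a\cap S_R|}{|S_R|}.
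$$
The constant $c>0$ is chosen so that $|g_{a,j}|\le1$ and $D_a(R)\le1$.

The kernel $\sigma_r*\psi_j*\tilde\psi_j$ is $O(1/v(R))$, so $D_a(R)\lesssim\phi_a(R)$. If $\phi_a(R)>0$, then $\m_q(w,S_R)\le2^{a+1}\phi_a(R)^{1-q}$. Thus \eqref{tR} gives
\begin{equation}\label{dens}
\phi_a(R)^{q-1}\,t(R)\lesssim2^a\qquad\text{if }X_R\ne\emptyset\text{ and }\phi_a(R)>0.
\end{equation}

For $i\in\mathbb Z$ and $k\ge0$, let $\mathcal G_{i,k}$ consist of the interior cubes $R$ with $w(X_R)>0$ and $2^{-k-1}<D_{a(R)}(R)\le2^{-k}$. Here the integer $a(R)$, which depends on $i$, is defined by
$$
2^{a(R)+i}\le t(R)<2^{a(R)+i+1}.
$$
By \eqref{dens}, $\mathcal G_{i,k}$ is empty unless $i\le k(q-1)+C$. By \eqref{repr}, almost everywhere,
\begin{equation}\label{point}
T\chi_F\lesssim M\chi_F+\sum_{k\ge0}\ \sum_{i\le k(q-1)+C}2^{-k}G_{i,k},\qquad G_{i,k}=\sum_{R\in\mathcal G_{i,k}}\chi_{X_R}.
\end{equation}
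We fix $i,k$ and estimate $G_{i,k}$ in three steps.

\textbf{Step I: deep cubes carry little weight.} Let $R'$ be an interior cube, and let $\mathcal G(R',N)$ be the set of $R\in\mathcal G_{i,k}$ with $R\subset R'$ and $\ell(R)=\ell(R')/N$. For these cubes $v(R)=v(R')/N$, and $D_a(R)$ depends only on $F_a\cap S_{R'}$. Lemma \ref{lem:LS} therefore gives
\begin{equation}\label{count1}
\#\{R\in\mathcal G(R',N):a(R)=a\}\lesssim2^{kp_0}N^{1+\eps}\phi_a(R').
\end{equation}
Let $U_N(R')$ be the union of the cubes $Q_R$, $R\in\mathcal G(R',N)$. Take $\eps=\frac12$ and sum over $a$. Since $\sum_a\phi_a(R')\le1$ and $n\ge2$, we obtain $|U_N(R')|\lesssim2^{kp_0}N^{-1/2}|Q_{R'}|$. By \eqref{Ainf},
\begin{equation}\label{deep}
w(U_N(R'))\lesssim\min\{1,2^{kp_0}N^{-1/2}\}^\eta\,w(Q_{R'}).
\end{equation}

\textbf{Step II: reduction to a sum over cubes.} Put $\gamma(R)=w(X_R)/w(Q_R)$. An interior cube has finitely many interior ancestors, so every element of $\mathcal G_{i,k}$ lies in a maximal one. If $R'$ is maximal, then $G_{i,k}\le\sum_N\chi_{U_N(R')}$ on $X_{R'}$. By \eqref{deep}, the $L^{2p}(w)$ norm of this sum is at most $C(k+1)w(Q_{R'})^{1/(2p)}$. The Cauchy--Schwarz inequality on each $X_{R'}$ now gives
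\begin{equation}\label{stepII}
\int G_{i,k}^p\,w\lesssim(k+1)^p\sum_{R\in\mathcal G_{i,k}}\gamma(R)^{1/2}w(Q_R).
\end{equation}

\textbf{Step III: the critical cubes have dimension less than one.} Fix $a,j\in\mathbb Z$ and $l\ge0$. Let $\mathcal H$ be the finite family of $R\in\mathcal G_{i,k}$ with
$$
a(R)=a,\qquad\ell(R)=2^j,\qquad2^{-l-1}<\gamma(R)\le2^{-l}.
$$
Suppose that an interior cube $R'$ of side $2^jN$ contains $\nu\ge1$ of them. We bound $\nu$ in two ways. First, \eqref{count1} and \eqref{dens} give
$$
\nu\lesssim2^{kp_0}N^{1+\eps}\big(2^a/t(R')\big)^{1/q}.
$$
Second, the sets $X_R$ are disjoint subsets of $U_N(R')$, and each has weight comparable to $2^{-l}2^{a+i}v(R')/N$. So \eqref{deep} gives
$$
\nu\lesssim2^{l-i+kp_0}N^{1-\eta/2}\,t(R')/2^a.
$$
Take the geometric mean with exponents $\frac q{q+1}$ and $\frac1{q+1}$. The factor $t(R')/2^a$ cancels. With $\eps=\zeta:=\frac\eta{4(q+1)}$, we see that $\mathcal H$ satisfies \eqref{KT} with $A=C2^{l+|i|+kp_0}$. Proposition \ref{prop:key} then yields, for every $\eps>0$,
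$$
\sum_{R\in\mathcal H}v(R)\lesssim2^{\eps(l+|i|+k)}2^{kp_0}\|g_{a,j}\|_{p_0}^{p_0}.
$$

For $R\in\mathcal H$ we have $w(Q_R)\approx2^{a+i}v(R)$. We sum in $j$ by \eqref{repr}, in $a$ by $\sum_a2^a|F_a|\le w(F)$, and in $l$ thanks to the factor $\gamma(R)^{1/2}\le2^{-l/2}$. Then \eqref{stepII} becomes
$$
\|G_{i,k}\|_{L^p(w)}^p\lesssim(k+1)^p\,2^{i+kp_0+\eps(|i|+k)}\,w(F).
$$
Since $p>q-1+p_0$, the series in \eqref{point} converges in $L^p(w)$ if $\eps$ is small. Also, $M$ is bounded on $L^p(w)$ because $w\in A_q$. This proves \eqref{restr}.\qed

\subsection{A trace inequality for $n\ge3$}

Here we replace local smoothing by an $L^2$ argument. It goes back to C\'ordoba \cite{Co}, and was used for spheres in \cite{KW,Mi}. Write $u(X)=\int_Xu$.

\begin{lemma}\label{lem:energy}
Let $n\ge3$ and let $u\ge0$ be bounded with compact support. Then
$$
\|T^*u\|_2^2\lesssim\sum_{R\ \mathrm{interior}}\frac{u(X_R)^2}{v(R)}+\|H\|_2^2,\qquad H(y)=\int u(x)\frac{\chi_{B(x,2r(x))}(y)}{r(x)^n}\,dx.
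$$
\end{lemma}

\begin{proof}
Write $r=r(x)$ and $r'=r(x')$. Then
$$
\|T^*u\|_2^2=\iint\sigma_r*\sigma_{r'}(x-x')\,u(x)u(x')\,dx\,dx'<\infty.
$$
By symmetry we consider only $r'\le r$.

If $r'\le r/2$, then \eqref{ker} bounds the kernel by $C(r')^{-n}\sigma_{x,r}(B(x',2r'))$. These pairs contribute at most $C\int H\,T^*u\le C\|H\|_2\|T^*u\|_2$, which can be absorbed.

If $r'>r/2$, the kernel is $O(r^{1-n}|x-x'|^{-1})$, and it vanishes unless $r-r'\le|x-x'|\le2r$. Let $\ell$ be the power of two with $\ell\le|x-x'|/16<2\ell$. The cubes $R\ni(x,r)$ and $R'\ni(x',r')$ of side $\ell$ are interior and lie at distance $O(\ell)$ from each other. The kernel is $O((v(R)v(R'))^{-1/2})$. Each $R$ is paired with boundedly many $R'$, so the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{proposition}\label{prop:trace}
Let $n\ge3$, $(w_1,w_2)\in\SA_{\vec q}(\E)$ and $0<\mu_i\le1$. Let $\lambda_1,\lambda_2$ be positive measurable functions such that $\sigma_{x,r(x)}(\{w_i\le\lambda_i(x)\})\ge\mu_i$ for all $x$. Then
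$$
\int|Tg|^2\frac w{\lambda_1^{\theta_1}\lambda_2^{\theta_2}}\lesssim\prod_i\mu_i^{-2\theta_i(q_i-1)}\,\|g\|_2^2.
$$
\end{proposition}

The proof uses the packing argument behind the Fefferman--Phong inequality \cite{Fe,SW}. It also absorbs the best constant, a device used for power weights in \cite{DV,FLLRS}.

\begin{proof}
With $C_1$ as in \eqref{tR}, put
$$
\lambda=C_1\prod_i\big(\mu_i^{-2(q_i-1)}\lambda_i\big)^{\theta_i},\qquad\omega=\frac w\lambda\,\chi_Y,
$$
where $Y$ is a bounded set on which $w/\lambda$ is bounded. Let $\Lambda$ be the least number $\ge1$ such that $\int|Tg|^2\omega\le\Lambda\|g\|_2^2$ for all $g$. It is finite, since $r(\cdot)$ takes finitely many values. It suffices to bound $\Lambda$ independently of $Y$.

\textbf{Step I: testing.} Put $\beta=\max q_i$. We claim that for every cube $R$ and every $s\ge1$,
\begin{equation}\label{test}
\omega\big(\{x\in X_R:\lambda(x)<s^{-\beta}t(R)\}\big)\lesssim\Lambda v(R)/s.
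\end{equation}
Indeed, for $x$ in this set, \eqref{tR} shows that for at least one $i$ we have
$$
\lambda_i(x)<\tau_i:=(\mu_i^2/s)^{q_i-1}\m_{q_i}(w_i,S_R).
$$
Then $T\chi_{G_i}(x)\ge\mu_i$, where $G_i=S_R\cap\{w_i<\tau_i\}$. By \eqref{cheb}, $|G_i|\le\mu_i^2|S_R|/s$. The claim follows from the definition of $\Lambda$.

Let $h\ge0$ be bounded. We shall apply Lemma \ref{lem:energy} to $u=h\omega$ and bound both of its terms by $C\Lambda^{\beta/(1+\beta)}\int h^2\omega$. By duality this gives $\Lambda\lesssim\Lambda^{\beta/(1+\beta)}$, and so $\Lambda\lesssim1$.

\textbf{Step II: boundary cubes.} By \eqref{test}, $\omega(X_R)\lesssim(\Lambda/s+s^\beta)v(R)$. Choose $s=\Lambda^{1/(1+\beta)}$ and let $R$ be a boundary cube. We see that the image of $\omega\,dx$ under $x\mapsto(x,r(x))$ is a Carleson measure of norm $O(\Lambda^{\beta/(1+\beta)})$. For $g\ge0$, Carleson's embedding theorem gives
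$$
\int Hg\approx\int h(x)\langle g\rangle_{B(x,2r(x))}\,\omega(x)\,dx\lesssim\Lambda^{\frac\beta{2(1+\beta)}}\|h\|_{L^2(\omega)}\|g\|_2.
$$
This is the required bound for $H$.

\textbf{Step III: interior cubes.} For $j\in\mathbb Z$ let
$$
X_{R,j}=\{x\in X_R\cap Y:2^{-j-1}t(R)\le\lambda(x)<2^{-j}t(R)\}.
$$
On this set $\omega\approx2^jw/t(R)$. Applying \eqref{test} with $s=2^{j/\beta}$ when $j\ge0$, we get
$$
w(X_{R,j})\lesssim\gamma_j\,w(Q_R),\qquad\gamma_j=\min\{1,\Lambda2^{-j(1+1/\beta)}\}.
$$
Fix $\rho<2$ so close to $2$ that $\frac2{\rho'}(1+\frac1\beta)>1$. Put $\tilde h=h\lambda^{-1/2}\chi_Y$, so that $\int\tilde h^2w=\int h^2\omega$. H\"older's inequality gives
\begin{align}
\frac{u(X_{R,j})^2}{v(R)}&\lesssim\frac{2^j}{w(Q_R)}\Big(\int_{X_{R,j}}\tilde hw\Big)^2\notag\\
&\lesssim2^j\gamma_j^{2/\rho'}\,w(Q_R)\Big(\frac1{w(Q_R)}\int_{X_{R,j}}\tilde h^\rho w\Big)^{2/\rho}.\label{holder}
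\end{align}

Consider first the cubes $R$ in the slab $b$ with $2^a\le t(R)<2^{a+1}$. Their projections $Q_R$ belong to
$$
\mathcal Q=\{Q:2^{a+b(n-1)}\le w(Q)/\ell(Q)<2^{a+b(n-1)+1}\}.
$$
A cube $Q\in\mathcal Q$ contains at most $2^{k+1}$ members of $\mathcal Q$ of side $2^{-k}\ell(Q)$. They fill a proportion at most $2^{1-k(n-1)}$ of $Q$. Hence \eqref{Ainf} gives the packing condition
$$
\sum_{Q'\in\mathcal Q,\ Q'\subset Q}w(Q')\lesssim w(Q).
$$
Cubes $R$ with the same projection have disjoint sets $X_{R,j}$, and these sets lie in
$$
Y_{a,b}=\{2^b<r(x)\le2^{b+1},\ 2^{a-j-1}\le\lambda(x)<2^{a-j+1}\}.
$$
Since $2/\rho>1$, the dyadic Carleson embedding theorem in $L^{2/\rho}(w)$ bounds the sum of \eqref{holder} over these cubes by $C2^j\gamma_j^{2/\rho'}\int_{Y_{a,b}}\tilde h^2w$.

For fixed $j$ the sets $Y_{a,b}$ have bounded overlap. Summing in $a,b$, and then in $j$ by Minkowski's inequality, we obtain
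$$
\Big(\sum_{R\ \mathrm{interior}}\frac{u(X_R)^2}{v(R)}\Big)^{1/2}\lesssim\sum_j\big(2^j\gamma_j^{2/\rho'}\big)^{1/2}\|h\|_{L^2(\omega)}\lesssim\Lambda^{\frac\beta{2(1+\beta)}}\|h\|_{L^2(\omega)}.\qedhere
$$
\end{proof}

\subsection{Proofs of Theorems \ref{thm:bil}(i), \ref{thm:main}(iii) and \ref{thm:A1}}

\begin{proof}[Proof of Theorem \ref{thm:bil}(i)]
Write $p_i=\kappa q_i\ge2$ and $p=\kappa q\geq1$, so that $\theta_i=p/p_i$. Let $f_i\ge0$ and $g_i=(f_i^{p_i}w_i)^{1/2}$. Let $\lambda_{i,k}(x)$ and $E_{i,k}(x)$ be the quantiles and the sets in \eqref{quant}, for the weight $w_i$ and the measure $\sigma_{x,r(x)}$. By H\"older's inequality,
$$
T_{i,k}(x):=\int_{E_{i,k}(x)}f_i\,d\sigma_{x,r(x)}\le\lambda_{i,k}(x)^{-1/p_i}\,2^{-k(1-2/p_i)}\,Tg_i(x)^{2/p_i}.
$$
Apply H\"older's inequality again, and then Proposition \ref{prop:trace} with $\mu_i=2^{-k_i-1}$. Since $\theta_iq_i=q$, this gives
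\begin{align*}
\int(T_{1,k_1}T_{2,k_2})^pw&\le\prod_i2^{-k_i(p-2\theta_i)}\Big(\int(Tg_i)^2\frac w{\lambda_{1,k_1}^{\theta_1}\lambda_{2,k_2}^{\theta_2}}\Big)^{\theta_i}\\
&\lesssim2^{-(k_1+k_2)(p-2q)}\prod_i\|f_i\|_{L^{p_i}(w_i)}^p.
\end{align*}
As $Tf_i=\sum_kT_{i,k}$, we can sum when $\kappa>2$.

Now let $\vec q=(1,1)$ and $\kappa=2$. The bound in Proposition \ref{prop:trace} is then independent of $\mu_i$. The integral of $f_i$ over $\{w_i\ge\lambda_{i,k}(x)\}$ against $\sigma_{x,r(x)}$ is at most $\lambda_{i,k}^{-1/2}Tg_i$. We argue as above and let $k\to\infty$.
\end{proof}

Theorem \ref{thm:main}(iii) is the case $q_1=q_2$, $w_1=w_2$, $f_1=f_2$.

\begin{proof}[Proof of Theorem \ref{thm:A1}]
Let $\E=(0,\infty)$. Suppose that $w\in A_1$ satisfies \eqref{growth}. For $\delta\le r$ and $S=S(x,r,\delta)$,
$$
\frac{w(B(x,\delta))}{|S|}\lesssim\langle w\rangle_{B(x,2r)}\lesssim\m_1(w,S).
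$$
For $\delta>r$ this inequality is the $A_1$ condition. So $w\in\SA_1(\E)$, and Theorem \ref{thm:main}(ii), (iii) apply.

Conversely, suppose that $M_{\full}$ is bounded on $L^p(w)$. Theorem \ref{thm:main}(i), proved in Section \ref{sec:nec}, and the inequality $\m_p(w,S)\le\langle w\rangle_S$ give $w(B(x,\delta))\lesssim w(S(x,\rho,\delta))$ for all $\rho$. For $\delta\le r/4$ we sum over about $r/\delta$ disjoint annuli inside $B(x,r)$ and obtain \eqref{growth}. For larger $\delta$ it is trivial.
\end{proof}

\section{Comparison with earlier weighted results}\label{sec:comp}

Let $\nu$ be a positive measure with $M\nu<\infty$ almost everywhere. The weight $w=(M\nu)^{(n-1)/n}$ is in $A_1$ by the Coifman--Rochberg theorem. It satisfies \eqref{growth}, because
$$
\inf_{B(x,\delta)}M\nu\lesssim(r/\delta)^n\inf_{B(x,r)}M\nu.
$$
All constants are independent of $\nu$. A point mass gives the weight $|x|^{1-n}$ of \cite{Le}. The choice $d\nu=u^{n/(n-1)}dx$ gives, for $n\ge3$, $p\ge2$ and any weight $u$, the Fefferman--Stein type inequality
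$$
\int(M_{\full}f)^pu\lesssim\int|f|^p\big(M(u^{\frac n{n-1}})\big)^{\frac{n-1}n}.
$$

Next let $x'$ denote the first $k$ coordinates of $x$, with $1\le k\le n-1$. For $0\le a<k$, the weight $|x'|^{-a}$ is in $A_1$ and satisfies \eqref{growth}, so Theorem \ref{thm:A1} applies to it. The classes obtained from sparse bounds in \cite{La} are all contained in $\operatorname{RH}_{n/(n-1)}$. They therefore require $a<k(n-1)/n$.

Finally, the class $\SA_{\vec q}(\E)$ is not a product of linear classes. For example, a direct computation shows that $(|x|^\alpha,|x|^\beta)\in\SA_{(1,1)}(\E)$ if $\alpha,\beta\le0$ and $\alpha+\beta\ge2(1-n)$. For $n\geq3$, Theorem \ref{thm:bil} thus contains the estimates of \cite{RSS} for the triplet $(2,2,1)$ with nonpositive powers.

\section{Proofs of Lemma \ref{lem:LS} and Proposition \ref{prop:key}}\label{sec:geom}

\subsection{Proof of Lemma \ref{lem:LS}}

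The local smoothing theorems of Guth, Wang and Zhang \cite{GWZ} for $n=2$, and of Bourgain and Demeter \cite{BD} for $n\ge3$, state that
\begin{equation}\label{LS}
\|e^{it\sqrt{-\Delta}}g\|_{L^{p_0}(\R^n\times[1,2])}\lesssim\lambda^{\frac{n-1}2-\frac n{p_0}+\eps}\|g\|_{p_0}
\end{equation}
when $\hat g$ is supported in $|\xi|\approx\lambda\ge1$. By the asymptotic expansion of $\hat\sigma_1$, the norm of $\partial_{x,t}^\alpha\A_tg$ in the same space is $O(\lambda^{|\alpha|-n/p_0+\eps}\|g\|_{p_0})$. With $\lambda=1$ this also holds for $|\xi|\lesssim1$.

Let $\delta=2^j\le1$. On these frequencies, convolution with $\psi_j$ has norm $O(\min\{(\lambda\delta)^{n+1},(\lambda\delta)^{-n-2}\})$. Summing over dyadic $\lambda$, we get for arbitrary $g$
$$
\delta^{|\alpha|}\|\partial^\alpha_{x,t}\A_t(\psi_j*g)\|_{L^{p_0}(\R^n\times[1,2])}\lesssim\delta^{n/p_0-\eps}\|g\|_{p_0},\qquad|\alpha|\le n+1.
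$$
Sobolev's inequality on each cube and a rescaling now give
\begin{equation}\label{slab}
\sum_{R\text{ in the slab }b,\ \ell(R)=\delta}v(R)(\Delta_Rg)^{p_0}\lesssim(2^b/\delta)^\eps\|g\|_{p_0}^{p_0}.
\end{equation}

To localize, we normalize so that $\ell(R)=1$ and $R'=[0,N)^n\times(\varrho,\varrho+N]$. We may assume that $N$ is large, since for bounded $N$ H\"older's inequality suffices. If $\varrho\le N^{n+4}$, the lemma follows from \eqref{slab}.

Suppose that $\varrho\ge N^{n+4}$. Only the values of $g$ on $||y|-\varrho|\le CN$ matter. Put $G(\omega,s)=g((\varrho+s)\omega)$ for $|\omega|=1$ and $|s|\le CN$. Let $\Psi(s)=\int_{\R^{n-1}}\psi(y',s)\,dy'$ and
$$
\mathcal RG(x,\tau)=\iint\Psi(s-x\cdot\omega-\tau)\,G(\omega,s)\,ds\,d\sigma_1(\omega).
$$
Let $(x,r)\in R'$ and $y=(\varrho+s)\omega$. Then
$$
|y-x|=\varrho+s-x\cdot\omega+O(N^2/\varrho),
$$
$$
\sigma_r*\psi(y-x)=\frac{\Psi(|y-x|-r)+O(1/r)}{|\mathbb S^{n-1}|\,r^{n-1}}.
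$$
Polar coordinates give
$$
|\A_r(\psi*g)(x)-\mathcal RG(x,r-\varrho)|\lesssim N^2\varrho^{-1}\|G\|_1\lesssim N^3\varrho^{-1}\|G\|_{p_0}.
$$
The $p_0$-th powers of these errors, summed over the $N^{n+1}$ unit cubes, are $O(\|G\|_{p_0}^{p_0})$. Also, $v(R)\approx\varrho^{n-1}$ and $\|g\|_{p_0}^{p_0}\approx\varrho^{n-1}\|G\|_{p_0}^{p_0}$. So, up to constants, the lemma for $R'$ is equivalent to
$$
\sum_R\sup_R|\mathcal RG|^{p_0}\lesssim N^\eps\|G\|_{p_0}^{p_0},
$$
where $R$ runs over the unit cubes of $[0,N)^n\times(0,N]$. This statement does not involve $\varrho$. We have proved the lemma for $\varrho=N^{n+4}$, so it holds for all larger $\varrho$.\qed

\subsection{Overlap of separated annuli}

In the plane we use a theorem of Marcus and Tardos \cite{MT} (see also \cite{AS}): \emph{any $m$ circles in general position can be cut at $O(m^{3/2}\log(2+m))$ points into arcs, any two of which meet at most once.} The planar case of the next lemma is a variant of Wolff's tangency bound \cite{Wo}. The idea of deriving such bounds from the cutting theorem is due to Pramanik, Yang and Zahl \cite{PYZ}.

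\begin{lemma}\label{lem:overlap}
Let $d$ be sufficiently large and $d\lesssim\varrho$. Consider $m\le d$ annuli of the form $S(x,r,c_n)$. Let $\mathcal P$ be a set of pairs $S=S(x,r,c_n)$, $S'=S(x',r',c_n)$ of them such that
$$
r\ge r'\approx\varrho,\qquad|x-x'|\,r'/r\approx d.
$$
Then
$$
\Big|\bigcup_{\mathcal P}S\cap S'\Big|\lesssim d\varrho^{n-1}(m/d)^{3/2}\log^2d.
$$
\end{lemma}

\begin{proof}
If $n\ge3$, integrating \eqref{ker} in both radii gives $|S\cap S'|\lesssim\varrho^{n-1}/d$. The union then has measure $O(d\varrho^{n-1}(m/d)^2)$, which is enough.

Let $n=2$, and discard the pairs with $S\cap S'=\emptyset$. For the other pairs $D=|x-x'|>3c_2$. The triangle inequality then shows that the circle of radius $r$ about $x$ and the circle of radius $r'+3c_2$ about $x'$ cross at two points $y^\pm$. The two minor arcs joining these points form the \emph{lens} of the pair. In total at most $2m$ circles occur. After an arbitrarily small change of the radii, they are in general position.

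Choose coordinates with $x'=0$ and $x=(D,0)$. A point $(\xi,h)$ at distances $\rho,\rho'$ from $x,x'$ satisfies
$$
\xi=\frac{D^2+\rho'^2-\rho^2}{2D},\qquad h^2=\rho'^2-\xi^2.
$$
Write $y^\pm=(\xi_0,\pm h_0)$. On $S\cap S'$ we obtain $|\xi-\xi_0|\lesssim\varrho/d$ and $|h^2-h_0^2|\lesssim\varrho^2/d$. Let $L$ be the least power of two with $L\ge\max\{h_0,\varrho/\sqrt d\}$, and put $e=\varrho^2/(dL)$. Then $1\lesssim e\le L\lesssim\varrho$, the lens has diameter $O(L)$, and
$$
S\cap S'\subset B(y^+,Ce)\cup B(y^-,Ce).
$$
There are $O(\log d)$ values of $L$. From now on we consider only the pairs with one fixed value.

Take a maximal set of triples $(S,S',y)$, $y\in\{y^+,y^-\}$, such that any two triples with a common annulus have their points more than $e$ apart. Let $\mathcal P'$ be the set of pairs that occur in it. By maximality, each point of each $S\cap S'$ lies in $\tilde S\cap B(\tilde y,Ce)$, where $\tilde S$ is an annulus and $\tilde y$ the point of some selected triple. Such a set has area $O(e)$. Hence the union has area $O(e\,\#\mathcal P')$.

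Say that two pairs of $\mathcal P'$ \emph{conflict} if they share an annulus and their lenses meet. By the separation of the selected points, each pair conflicts with at most $K=\min\{CL/e,2m\}$ others. Keep each annulus independently with probability $\pi=1/(2K)$. With probability at least $\pi^2/2$, a given pair is kept while no pair conflicting with it is kept.

Apply the cutting theorem to the circles of the annuli that are kept. Every lens among them contains a cut, and pairs that do not conflict use different cuts. Since $\pi m\ge1/4$, taking expectations gives
$$
\pi^2\#\mathcal P'\lesssim(\pi m)^{3/2}\log(2+m).
$$
Thus the area is $O(e(L/e)^{1/2}m^{3/2}\log d)=O(\varrho\,d^{-1/2}m^{3/2}\log d)$. Summing over $L$ completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}

We may assume $\delta=1$ and $\eps<\zeta/8$. Let $N_0$ be a power of two comparable to $(C_2A\mu^{-p_0})^{8/\zeta}$, where $C_2$ is a large constant. The cubes in the $O(\log N_0)$ slabs with $2^b<N_0$ are handled by \eqref{slab}. So we may assume that all cubes of $\mathcal H$ lie in slabs with $2^b\ge N_0$.

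Put $V=\sum_{\mathcal H}v(R)$. For an interior cube $P$ of side $N_0$, let $W_P$ be the union of the annuli $S_R$ with $R\in\mathcal H$, $R\subset P$. Let $\mathcal N=\sum_P\chi_{W_P}$. Applying Lemma \ref{lem:LS} to $g\chi_{W_P}$ for each $P$ gives
\begin{equation}\label{absorb}
\mu^{p_0}V\lesssim N_0^\eps\int|g|^{p_0}\mathcal N.
\end{equation}
We shall construct sets $O$ such that
\begin{equation}\label{claim}
\mathcal N\lesssim1+\sum_O\chi_O,\qquad\sum_O|O|\lesssim AN_0^{-\zeta/4}V.
\end{equation}
Since $|g|\le1$, \eqref{absorb} then gives
$$
\mu^{p_0}V\lesssim N_0^\eps\|g\|_{p_0}^{p_0}+AN_0^{-\zeta/8}V.
$$
The last term is absorbed if $C_2$ is large. As $\eps$ is arbitrary, the proposition follows.

\textbf{Comparable radii.} Let $d$ be a power of two with $N_0\le d\lesssim2^b$, and let $P$ be a cube of side $d$. Define $O_{b,d,P}$ as the union of the sets $S_R\cap S_{R'}$ over all $R,R'\in\mathcal H$ in the slab $b$ with
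$$
z_R\in P,\qquad d\le|z_R-z_{R'}|<2d.
$$
If $S_R$ meets $S_{R'}$, then $|r_R-r_{R'}|\le|x_R-x_{R'}|+2c_n$, and so $|x_R-x_{R'}|\approx d$. By \eqref{KT}, the number $m$ of cubes involved is at most $CAd^{1-\zeta}\le d$. Lemma \ref{lem:overlap} gives
$$
|O_{b,d,P}|\lesssim(Ad^{-\zeta})^{1/2}\log^2d\cdot m\,2^{b(n-1)}.
$$
For fixed $d$, each $R$ is involved in boundedly many of these sets. Their measures therefore add up to $O((Ad^{-\zeta})^{1/2}V\log^2d)$.

\textbf{Different radii.} Let $d=2^b\ge N_0$, and let $Q\subset\R^n$ be a dyadic cube of side $d$. Define $O_{b,Q}$ as the union of the sets $Q\cap S_R\cap S_{R'}$ over all $R,R'\in\mathcal H$ with $R$ in the slab $b$ and $R'$ in a slab $b'\ge b+3$.

Let $m_1$ be the number of annuli from the slab $b$ that meet $Q$, and let $m$ be the corresponding number for all the slabs $b'\ge b$. By \eqref{KT}, $m_1\le CAd^{1-\zeta}\le d$. Clearly $|O_{b,Q}|\lesssim d^n(m_1/d)$. If $m\le d$, Lemma \ref{lem:overlap} with $\varrho=d$ also gives $|O_{b,Q}|\lesssim d^n(m/d)^{3/2}\log^2d$. Whether or not $m\le d$, it follows that
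$$
|O_{b,Q}|\lesssim d^n(m_1/d)^{1/3}(m/d)\log^2d\lesssim(Ad^{-\zeta})^{1/3}\log^2d\cdot m\,d^{n-1}.
$$
An annulus of radius $r\ge d$ meets $O((r/d)^{n-1})$ cubes $Q$. So for fixed $b$ these measures add up to $O((Ad^{-\zeta})^{1/3}V\log^2d)$.

Summing both kinds of sets over $d\ge N_0$ proves the second inequality in \eqref{claim}.

\textbf{The multiplicity.} Fix $y\in\R^n$. There is an $N_0$-separated set $Z$ of points $z_R$, with $R\in\mathcal H$ and $y\in S_R$, such that $\#Z\gtrsim\mathcal N(y)$. We assign sets $O\ni y$ to the points $z\in Z$. Let $z$ lie in the slab $b$.
\begin{itemize}
\item Suppose that this slab contains other points of $Z$. The distance from $z$ to the nearest one lies in $[d,2d)$ for a power of two $d$ with $N_0\le d\lesssim2^b$. We assign to $z$ the set $O_{b,d,P}$ with $z\in P$. The points that receive this set are $d$-separated and lie in $P$, so there are $O(1)$ of them.
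\item Suppose that $z$ is alone in its slab, and that $Z$ meets some slab $b'\ge b+3$. We assign to $z$ the set $O_{b,Q}$ with $y\in Q$. No other point receives this set.
\end{itemize}
At most three points of $Z$ are left over. This proves the first inequality in \eqref{claim}, and with it the proposition.\qed

\section{Necessary conditions and sharpness}\label{sec:nec}

\subsection{Proof of Theorem \ref{thm:main}(i)}

Let $B$ be a ball of radius $\delta$ and choose $r\in\E\cap[2\delta,4\delta]$. By \eqref{kerlow}, $\langle f\rangle_B\chi_B\lesssim\A_r\A_rf$ for $f\ge0$. So averages over balls are uniformly bounded on $L^p(w)$, and $w\in A_p$.

Now let $r\in\E$ and $\delta>0$ be arbitrary, and put $S=S(x,r,\delta)$ and $B=B(x,2\delta)$. For $y\in S$ we have $\sigma_{y,r}(B)\gtrsim\min\{1,\delta/r\}^{n-1}$. Hence $\langle f\rangle_S\lesssim\langle\A_rf\rangle_B$ for $f\geq0$. The $A_p$ condition gives
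$$
w(B)\langle f\rangle_S^p\lesssim\int(\A_rf)^pw\lesssim\int f^pw.
$$
Taking $f=(w+\eps)^{1-p'}\chi_S$ and letting $\eps\to0$, we obtain \eqref{SA}.\qed

\subsection{Proof of Theorem \ref{thm:bil}(ii)}

Write $p_i=\kappa q_i$ and $p=\kappa q$. Given $f\ge0$, put $f_i=f^{2\theta_i}(w/w_i)^{1/p_i}$. Then $f_1f_2=f^2$ and $\int f_i^{p_i}w_i=\int f^{2p}w$. Since $(\A_rf)^2\le\A_rf_1\A_rf_2$, the averages are uniformly bounded on $L^{2p}(w)$. Thus $w\in A_{2p}$.

Let $S=S(0,r,\delta)$ with $r\in\E$; other centres are treated in the same way. Let $G_i\subset S$ satisfy $|G_i|\ge\mu|S|$. We claim that there are $r'\in\E$ and a ball $B'\supset B(0,\delta)$ such that
\begin{equation}\label{lower}
\langle\A_{r'}\chi_{G_1}\,\A_{r'}\chi_{G_2}\rangle_{B'}\gtrsim\mu^{n+6}.
\end{equation}
Let $c>0$ be a small constant.

\textbf{Case 1: $\delta\ge c\mu^2r$.} Take $r'\in\E\cap[2(r+\delta),4(r+\delta)]$ and $B'=B(0,2r')$. Then $|G_i|\gtrsim\mu^3|B'|$, and \eqref{lower} follows from \eqref{kerlow}.

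\textbf{Case 2: $\delta<c\mu^2r$.} Take $r'=r$ and $B'=B(0,C\delta/\mu)$. For at least half of the pairs $(y_1,y_2)\in G_1\times G_2$, the sine of the angle between $y_1$ and $y_2$ is $\gtrsim\mu$. For such a pair, consider the map $x\mapsto(|x-y_1|,|x-y_2|)$ on the plane spanned by $y_1,y_2$. Its differential at $0$ has an inverse of norm $O(1/\mu)$, and its second derivatives are $O(1/r)$. The inverse function theorem gives a point $x_0$ with $|x_0|\lesssim\delta/\mu$ and $|x_0-y_1|=|x_0-y_2|=r$.

The set $\Sigma$ of all points at distance $r$ from both $y_1$ and $y_2$ is an $(n-2)$-sphere through $x_0$ of radius $\gtrsim\mu r$. So $\Sigma\cap B'$ has $(n-2)$-dimensional measure $\gtrsim\delta^{n-2}$. By the coarea formula,
$$
\int_{B'}\A_r\chi_{G_1}\A_r\chi_{G_2}\gtrsim r^{2-2n}|G_1||G_2|\,\delta^{n-2}\gtrsim\mu^2\delta^n.
$$
This proves \eqref{lower}.

The function $h=\A_{r'}\chi_{G_1}\A_{r'}\chi_{G_2}$ is at most $1$, so $\langle h^{1/2}\rangle_{B'}\ge\langle h\rangle_{B'}$. The $A_{2p}$ condition and \eqref{bil} give
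$$
w(B(0,\delta))\lesssim\mu^{-C}\int h^pw\lesssim\mu^{-C}\prod_iw_i(G_i)^{\theta_i}.
$$
Let $\lambda_{i,k}$ be the quantiles of $w_i$ for normalized Lebesgue measure on $S$. Choose $G_i=S\cap\{w_i\le\lambda_{i,k_i}\}$ and minimize over $k_1,k_2$. With $C'=C/\min\theta_i$, we obtain
$$
\frac{w(B(0,\delta))}{|S|}\lesssim\prod_i\Lambda_i^{\theta_i},\qquad\Lambda_i=\inf_k2^{C'k}\lambda_{i,k}.
$$
If $s>C'+1$, then by \eqref{quant}
$$
\langle w_i^{1-s'}\rangle_S\le\sum_k2^{-k}\lambda_{i,k}^{1-s'}\lesssim\Lambda_i^{1-s'},
$$
that is, $\Lambda_i\lesssim\m_s(w_i,S)$. Hence $(w_1,w_2)\in\SA_{\lambda\vec q}(\E)$ for every $\lambda>C'+1$.\qed

\subsection{Proof of Proposition \ref{prop:sharp}}

Write $y=(y',y_n)\in\R^{n-1}\times\R$.

(i) Let $w=|y'|^{-a}$ with $0<a<n-1$. This weight is in $A_1$ and satisfies \eqref{growth}, so $w\in\SA_1(\E)$. Let $f$ be the characteristic function of $\{||y'|-1|<\delta,\ |y_n|<\delta\}$. If $|x'|<\delta/10$ and $|x_n|\le1$, the radius $r=\sqrt{1+x_n^2}$ gives $\A_rf(x)\gtrsim\delta$. Boundedness on $L^p(w)$ would imply
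$$
\delta^p\,\delta^{n-1-a}\lesssim\delta^2.
$$
For $p<2$ this fails as $\delta\to0$, provided $a$ is close to $n-1$.

(ii) Let $w=|y'|^b$, where $b=n-1+(q-1)(n-\frac32)$. Put $\gamma=b/(q-1)$. Since $q>2n-1$, we have $n-\frac32<\gamma<n-1$. In particular $w\in A_q$, which gives \eqref{SA} for $\delta\ge r$.

By homogeneity it remains to consider $S=S(x,1,\delta)$ with $\delta<1$. If $|x'|\ge4$, then $w$ is essentially constant on $B(x,2)$ and \eqref{SA} is clear. Otherwise $w(B(x,\delta))\lesssim\delta^n$. A line meets an annulus of radius $1$ and thickness $s\leq1$ in at most two intervals, of length $O(s^{1/2})$. Therefore
$$
|S\cap\{|y'|<s\}|\lesssim\begin{cases}s^{n-1}\delta^{1/2},&s\le\delta,\\ \delta\,s^{n-3/2},&\delta\le s\le1.\end{cases}
$$
It follows that $\langle|y'|^{-\gamma}\rangle_S\lesssim\delta^{n-3/2-\gamma}$. This means that $\m_q(w,S)\gtrsim\delta^{n-1}$, and so $w\in\SA_q(\E)$.

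Finally, let $f$ be the characteristic function of $\{|y'|<\delta,\ |y_n|<2\}$. If $1\le|x'|\le2$ and $|x_n|\le1$, the radius $r=|x'|$ gives $\A_rf(x)\gtrsim\delta^{n-3/2}$. Boundedness on $L^p(w)$ would imply $\delta^{p(n-3/2)}\lesssim\delta^{n-1+b}$ for small $\delta$. This forces $p\ge q+\frac{2n-1}{2n-3}$.\qed

\end{document}
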